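\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{\bf Deconfinement at Non-Zero $\theta$ Angle\\ in Softly Broken $N=2$ Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when softly broken $N=2$ $SU(2)$ Yang--Mills theory confines, for all $\theta$ and for arbitrary ratios of a small adjoint mass, its $F$-term and a scalar mass. In an explicit open range of these ratios the known transition at $\theta=\pi$ is replaced by two first-order transitions, at $\theta_c$ and $2\pi-\theta_c$, which enclose a Coulomb phase. The angle $\theta_c$ is unique and can take any value between $0$ and $\pi$. At the center of the Coulomb window CP is unbroken and $\theta_{eff}=\pi$. A semiclassical analysis gives such a window for every simple gauge group.
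\end{abstract}

\section{Introduction}

It is an old question whether a gauge theory that confines at $\theta=0$ must do so at all $\theta$. 't Hooft \cite{TH} argued that if it does, the condensate has to change its identity at some angle, presumably $\theta=\pi$. Schierholz \cite{Sch} proposed instead that confinement is lost already at small $\theta$. Gaiotto, Kapustin, Komargodski and Seiberg \cite{GKKS} showed that an anomaly involving CP and the center symmetry forbids a trivial vacuum at $\theta=\pi$. One of the options they list for $SU(2)$ is a free photon in an interval around $\pi$. Coulomb phases of this kind appear in Abelian lattice models \cite{CR}, and in Yang--Mills theory $\theta$ lowers the deconfinement temperature \cite{DN}. We do not know of an earlier demonstration of such an interval in an asymptotically free theory on $\mathbb R^4$ at zero temperature.

The Seiberg--Witten solution \cite{SW} makes the question calculable when supersymmetry is softly broken. Evans, Hsu and Schwetz \cite{EHS} and Konishi \cite{Kon} found confinement at every $\theta$, with a first-order transition between monopole and dyon condensates at $\theta=\pi$. Cs\'aki, Kawano, Murayama and Telem \cite{CKMT} included quarks and found transitions at other angles, again between different condensates (see also \cite{AMNV}). The potential for general soft terms was derived by Luty and Rattazzi \cite{LR}. They found that a scalar mass favors a Coulomb vacuum (see also \cite{CD}), and that a first-order transition to it occurs as the ratio of scalar to fermion masses is raised.

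In this paper we add a scalar mass to the models of \cite{EHS} and minimize over the whole moduli space as a function of $\theta$. For their $N=1$ spurion model we show analytically that increasing $\theta$ from $0$ to $\pi$ always works against confinement. This leaves exactly three kinds of behavior. The theory may confine at all $\theta$, as in \cite{EHS,Kon}, or at none, as in the Coulomb vacuum of \cite{LR}, or it may deconfine at a single critical angle. We give explicit conditions for the last case, which realizes the scenario of \cite{GKKS}. We then find deconfinement in the $N=2$ spurion model and for other gauge groups. The effective potentials are taken from the literature. The results on their global minima at non-zero $\theta$ are, as far as we know, new.

\section{The Solved Models}

In this section we recall the $SU(2)$ solution in the conventions of \cite{EHS}, derive some inequalities for its K\"ahler potential, and introduce the soft terms.

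\subsection{The Pure $N=2$ Theory}

The dynamical scale depends on the bare angle through $\Lambda^2=|\Lambda|^2e^{i\theta_0/2}$. We label the vacua by $z=u/\Lambda^2=x+iy$. A monopole is massless at $z=1$ and a dyon at $z=-1$. We call all other points regular. In units of $\Lambda$ the periods $a$, $a_D$ both solve $4(1-z^2)a''=a$, and \cite{SW,Mat}
\beq\label{per}
a=\frac{\sqrt2}{\pi}\int_0^\pi dt\,\sqrt{z-\cos t}\,,\qquad a_D(1)=0\,,\qquad aa_D'-a_Da'=\frac{2i}{\pi}\,.
\eeq
The effective coupling is $\tau=a_D'/a'$, and $\theta_{eff}=2\pi\,\re\tau$. The K\"ahler potential is $\mathcal K=|\Lambda|^2K/4\pi^2$, where
\beq
K=\pi\,\im(a_D\bar a)\,,\qquad p=\partial_zK\,,\qquad g=\partial_z\partial_{\bar z}K=\pi|a'|^2\,\im\tau\,.
\eeq
The functions $K$ and $g$ are single valued and even in both $x$ and $y$. The Wronskian and the differential equation give
\beq\label{id}
|p|^2=1+Kg\,,\qquad ga=\bar p\,a'+\bar a'\,,\qquad \partial_zg=\frac{\bar p}{4(1-z^2)}\,.
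\eeq
For $z\to\infty$ and for $\zeta=z-1\to0$ one has, respectively,
\begin{align}
K&\simeq2|z|\,(\ln|8z|-2)\,, & g&\simeq\frac{\ln|8z|}{2|z|}\,,\label{inf}\\
K&=2\,\re\zeta-\tfrac14|\zeta|^2\ln|\zeta|+O(|\zeta|^2)\,, & g&=-\tfrac14\ln|\zeta|+O(1)\,.\label{loc}
\end{align}

\subsection{Inequalities for the K\"ahler Potential}

The quantities $a'$ and $a_D'$ are periods of a constant multiple of $d\xi/\sqrt{(\xi^2-1)(\xi-z)}$, so $g$ is proportional to the area of the torus. With the normalization fixed by (\ref{inf}), this gives the first of the formulas
\beq\label{area}
g=\frac1{4\pi}\int\frac{d^2\xi}{|\xi^2-1|\,|\xi-z|}\,,\qquad
K=\frac1\pi\int d^2\xi\,\frac{|\xi-z|-|\xi-1|}{|\xi^2-1|}\,.
\eeq
The second integral is a limit over large discs, whose center is immaterial. To check it, use $\partial_z\partial_{\bar z}|\xi-z|=1/(4|\xi-z|)$. The difference of the two sides is then harmonic, continuous at $\pm1$ and $O(|z|\ln|z|)$ at infinity, hence affine. It is even and vanishes at $z=1$, so it is zero.

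By (\ref{area}), $K$ is continuously differentiable and strictly convex, in agreement with the plots in \cite{CD} and the evidence in \cite{DDN}. Its tangent plane at $z=1$ gives
\beq\label{tan}
K\ge2(x-1)\,,
\eeq
with equality only at $z=1$.

Our main tool is the behavior of $K$ and $g$ under two rotations.
\begin{itemize}
\item[(R1)] For $z=1+\rho e^{\pm i\psi}$ with $0<\psi<\pi$, we have $\partial_\psi K<0$ and $\partial_\psi g\ge0$.
\item[(R2)] For $z=\rho e^{i\psi}$ with $0<\psi<\pi/2$, we have $\partial_\psi K\ge0$ and $\partial_\psi g\le0$.
\end{itemize}
The integral for $g$ also occurs in Agard's formula for the hyperbolic metric of the twice punctured plane, for which similar monotonicity properties are classical \cite{AH}.

The proof is a standard reflection argument. Let $A$ and $B$ be even, $2\pi$ periodic and strictly monotonic on $[0,\pi]$. Then
\beq
\frac{d}{d\psi}\int_{-\pi}^{\pi}A(\sigma-\psi)B(\sigma)\,d\sigma=-\int_0^\pi A'(\sigma)\,[B(\psi+\sigma)-B(\psi-\sigma)]\,d\sigma\,.
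\eeq
For $0<\psi<\pi$ this has the sign of $-A'B'$, because $\cos(\psi+\sigma)<\cos(\psi-\sigma)$.

For (R1), apply this on each circle $\xi=1+re^{i\sigma}$, with $A=|\xi-z|^{\pm1}$ and the increasing function $B=1/|\xi+1|$.

For (R2), first symmetrize (\ref{area}) under $\xi\to-\xi$. With $d=|\xi^2-z^2|$,
\beq
|\xi-z|+|\xi+z|=\sqrt{2|\xi|^2+2|z|^2+2d}\,.
\eeq
At fixed $|\xi|$ and $|z|$ this increases with $d$. The sum of the inverse distances is the same expression divided by $d$, and decreases. Now use $\arg\xi^2$ and $\arg z^2$ as the angles, with the decreasing function $B=1/|\xi^2-1|$.

The generators of the two rotations differ by $\partial_y$, so in the first quadrant we also have
\beq\label{vert}
\partial_yK\ge0\,,\qquad\partial_yg\le0\,.
\eeq

Next, at every regular point,
\beq\label{yg}
2|y|\,g<|p|+1\,.
\eeq
It is enough to take $y>0$. Put $r(t)=(z-\cos t)^{-1/2}$. By (\ref{per}), $a/a'=2z-2\int r\cos t\,dt/\!\int r\,dt$. The imaginary part of the last ratio has the sign of
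\beq
\int_0^\pi\!\!\int_0^\pi(\cos t-\cos t')\,\im[\,r(t)\bar r(t')\,]\,dt\,dt'\,.
\eeq
This is negative, since $\arg r$ lies in $(-\pi/2,0)$ and decreases as $\cos t$ grows. Hence $|a/a'|>2y$, and (\ref{yg}) follows from the second identity in (\ref{id}).

Finally we need two numerical bounds,
\beq\label{num}
K<\tfrac25\,,\qquad g>\tfrac34\qquad\text{for }|z|\le1\,.
\eeq
By (R2) and (\ref{vert}) it suffices to check them at $z=i$. At $z=0$ the first integral in (\ref{area}) is a complex beta integral in $\xi^2$, which gives
\beq
\gamma\equiv g(0)=\frac{\Gamma(1/4)^2}{8\,\Gamma(3/4)^2}=1.094\ldots
\eeq
Since $p(0)=0$, we have $K(0)=-1/\gamma$. As $K$ is an even Hermitian form in the periods,
\beq
K=\gamma|Y_1|^2-\gamma^{-1}|Y_0|^2\,,\qquad g=\gamma|Y_1'|^2-\gamma^{-1}|Y_0'|^2\,,
\eeq
where $Y_0=1+z^2/8+\dots$ and $Y_1=z+z^3/24+\dots$ solve the period equation. Their Taylor coefficients obey $c_{n+2}/c_n=(2n-1)^2/[4(n+1)(n+2)]$. At $z=i$ these series and their derivatives alternate with decreasing terms. Thus $|Y_1|\le1$, $Y_0\ge\frac78$, $Y_1'\ge\frac78$ and $|Y_0'|\le\frac14$. It follows that $K(i)<0.396$ and $g(i)>0.78$.

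\subsection{Soft Breaking}

We include a non-holomorphic mass $M^2>0$ for the adjoint scalar. At leading order it adds $M^2\mathcal K$ to the potential on the moduli space. Near a singular point it also adds $-\frac12M^2(|a_M|^2+|a_{\tilde M}|^2)$, where $a_M$, $a_{\tilde M}$ are the light monopole or dyon scalars \cite{LR,CD}.

All the masses we add are of order $\epsilon|\Lambda|$, and we take $\epsilon\to0$ with their ratios fixed. The potential is then of order $\epsilon^2$, while the unknown higher derivative terms enter at order $\epsilon^3$ \cite{LR}. All our statements refer to this limit.

\subsubsection{$N=1$ Spurion}

The first model of \cite{EHS} has a superpotential $mu$, where the spurion $m$ has an $F$-component $f_m=O(\epsilon^2)$. We take $m$ and $f_m$ to be non-zero. At regular points \cite{EHS,LR}
\beq\label{V}
V=M^2\mathcal K+\frac{|m|^2}{\mathcal K_{u\bar u}}-2\,\re(f_mu)\,.
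\eeq
The scalar mass is needed for (\ref{V}) to have a global minimum. By (\ref{inf}) the second term grows only like $|u|/\ln|u|$, so at $M=0$ the last term makes $V$ unbounded below.

We write $V=M^2|\Lambda|^2v/4\pi^2$, with
\beq\label{v}
v=U-2\,\re(\beta z)\,,\qquad U=K+\frac{\mu^2}{g}\,,\qquad\beta=b\,e^{i\theta/2}\,,
\eeq
\beq
\mu=\frac{4\pi^2|m|}{M}\,,\qquad b=\frac{4\pi^2|f_m|}{M^2}\,,\qquad\theta=\theta_0+2\arg f_m\,.
\eeq
The function $v$ extends continuously to the singular points, with $U(\pm1)=0$.

The values $v(\pm1)$ are the energies of the confining vacua. To see this near $z=1$, set $|\Lambda|=1$, $\kappa=\partial u/\partial a_D$ and $e^{-2}=\im(-1/\tau)/4\pi$. With $|a_M|=|a_{\tilde M}|=\varrho$ and the phases minimized, the second term of (\ref{V}) is replaced by
\beq\label{mon}
e^2\big(|m\kappa|-\sqrt2\,\varrho^2\big)^2+\big(4|a_D|^2-M^2\big)\varrho^2\,.
\eeq
The minimum is at $\varrho^2=|m\kappa|/\sqrt2-(|a_D|^2-M^2/4)/e^2$ when this is positive. Otherwise $\varrho=0$ and we recover (\ref{V}). The condensate therefore occupies a region $|z-1|=O(\epsilon^{1/2})$. There (\ref{mon}) is at least $\sqrt2|m\kappa||a_D|^2-O(\epsilon^3)$, and it is $O(\epsilon^3)$ at $a_D=0$. The rest of $V$ has slope $O(\epsilon^2)$. The minimum in this region thus has $a_D=O(\epsilon)$, $\varrho\ne0$ and $v=v(1)+O(\epsilon)$.

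The phase is now decided by the global minimum of $v$. If it lies at $z=\pm1$, the theory confines by monopole or dyon condensation. If it lies at a regular point, all charged particles are much heavier than the soft masses and the theory is in a Coulomb phase.

\subsubsection{$N=2$ Spurion}

The second model of \cite{EHS} uses the dilaton spurion of \cite{ADKM}, with $F$-component $F_0$. With the scalar mass added, the potential at regular points is
\beq
V=M^2\mathcal K+\frac{|F_0|^2}{4\pi}\left[\frac{(\im\tau_{01})^2}{\im\tau}-\im\tau_{00}\right],
\eeq
where in our notation $\tau_{01}=2\Lambda/(\pi a')$ and $\tau_{00}=-(2i\Lambda^2/\pi)(a/a'-2z)$. Here $\theta=\theta_0$. The first term in brackets equals $(2|\Lambda|^2/\pi g)\,[1-\re(e^{i\theta/2}\bar a'/a')]$. The second identity in (\ref{id}) then gives
\beq\label{v2}
v=K+\mu^2\left[\frac{1+\re(e^{i\theta/2}\bar p)}{g}-2\,\re(e^{i\theta/2}z)\right],\qquad\mu^2=\frac{2|F_0|^2}{M^2}\,.
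\eeq
The monopole region is treated as in (\ref{mon}), with $|m\kappa|$ replaced by a coupling that at $z=1$ is proportional to $|F_0\cos(\theta/4)|$.

\section{Phases as a Function of the Bare $\theta$ Angle}

In both models $\theta\to\theta+2\pi$ is undone by $z\to-z$, and $\theta\to-\theta$ by $z\to\bar z$. We may therefore take $0\le\theta\le\pi$. At $\theta=\pi$ the CP symmetry acts as $z\to-\bar z$ and exchanges the two confining vacua.

\subsection{Phases of the $N=1$ Spurion Model}

Our main result is the following. There is a continuous function $\mu_c(b,\theta)$ such that the ground state confines for $\mu>\mu_c$ and is in a Coulomb phase for $\mu<\mu_c$. For every $b>0$ it is {\it strictly increasing} in $\theta$ on $[0,\pi]$, and
\beq\label{bounds}
\mu_c(b,0)\le|1-b|\,,\qquad1<\mu_c(b,\pi)<1+\frac b2\,.
\eeq
There are thus three regimes.
\begin{itemize}
\item[I.] For $\mu>\mu_c(b,\pi)$ the theory confines at all $\theta$. It has a first-order transition with broken CP at $\theta=\pi$.
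\item[II.] For $\mu_c(b,0)<\mu<\mu_c(b,\pi)$ there is a unique angle $0<\theta_c<\pi$ such that the theory confines for $|\theta|<\theta_c$ and is in a Coulomb phase for $\theta_c<\theta<2\pi-\theta_c$. Both transitions are first order, and CP is unbroken at $\theta=\pi$.
\item[III.] For $\mu<\mu_c(b,0)$ the theory is in a Coulomb phase at all $\theta$.
\end{itemize}
By (\ref{bounds}), the picture of \cite{EHS} describes the true ground state whenever $\mu\ge1+b/2$. Regime II contains the whole region
\beq\label{region}
|1-b|<\mu\le1\,,
\eeq
so it requires no fine tuning. We now derive these statements.

\subsubsection{The Critical Angle}

Since $\re\beta\ge0$, we have $v(-\bar z)\ge v(z)$ for $x\ge0$, and it is enough to search the right half-plane. Write
\beq\label{H}
v(z)-v(1)=\frac{\mu^2-H}{g}\,,\qquad H=g\,\big[\,2\,\re\beta(z-1)-K\,\big]\,.
\eeq
On $x\ge0$ the function $H$ is continuous and vanishes at $z=1$. It tends to $-\infty$ at infinity, uniformly for bounded $\beta$. The threshold is therefore
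\beq\label{muc}
\mu_c^2(b,\theta)=\max_{x\ge0}H=\max_{x\ge0}\Big[\,1-|p|^2+2g\,\re\beta(z-1)\Big],
\eeq
and it is continuous. Including the regular points with $x<0$ does not change the maximum. By (\ref{tan}), $\mu_c=0$ at $\beta=1$. For any other $\beta$, (\ref{loc}) shows that $H>0$ somewhere near $z=1$, so $\mu_c>0$.

To prove monotonicity take $0\le\theta_1<\theta_2\le\pi$. Since $\mu_c(b,\theta_2)>0$, we may assume $\mu_c(b,\theta_1)>0$. As $\im\beta\ge0$, the maximum at $\theta_1$ is attained at some $z=1+\rho e^{-i\psi}$ with $0\le\psi\le\pi$, where
\beq\label{rot}
H=g\,\big[\,2b\rho\cos(\psi-\theta_1/2)-K\,\big]>0\,.
\eeq
Now change $\theta_1$ to $\theta_2$, and at the same time rotate $z$ about the monopole point to
\beq
\psi'=\min\{\pi,\ \psi+(\theta_2-\theta_1)/2\}\,.
\eeq
If the full rotation is made, the cosine is unchanged, while by (R1) $K$ strictly decreases and $g$ does not decrease. If the rotation is cut short at $\pi$, then $0\le\pi-\theta_2/2<\psi-\theta_1/2\le\pi$. The cosine then strictly increases, while $K$ does not increase and $g$ does not decrease. In both cases the bracket stays positive, so the new point is not $z=-1$, and $H$ strictly increases. Hence $\mu_c(b,\theta_2)>\mu_c(b,\theta_1)$, and in regime II the equation $\mu_c(b,\theta_c)=\mu$ has exactly one solution.

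The same rotation shows that the transition is first order. At $\theta_c$ a regular minimum $z_*$ of $v$ coexists with the one at $z=1$. It obeys $\partial_zU=\beta$. Since $\beta$ is not real, $z_*$ lies off the real axis, where $\partial_\psi K<0$. Using the rotated point as a trial vacuum for $\theta$ slightly above $\theta_c$ gives
\beq
\min v\le-2b\cos(\theta/2)-C\,(\theta-\theta_c)\,,\qquad C>0\,.
\eeq
Below $\theta_c$ we have $\min v=-2b\cos(\theta/2)$. The vacuum energy therefore has a kink, and both $\langle u\rangle$ and the topological charge density jump.

\subsubsection{Size of the Coulomb Window}

At $\theta=\pi$ we have $H=1-|p|^2-2bgy$. At the origin $H=1$ and $\partial_yH\ne0$, so $\mu_c>1$. On the other hand (\ref{yg}) gives
\beq
H<1-|p|^2+b\,(|p|+1)\le(1+b/2)^2\,.
\eeq

At $\theta=0$ we have $H=g\,[2b(x-1)-K]$. By (\ref{vert}), a positive value of $H$ can only grow when $y$ is set to zero. On the real axis $p$ is real, with $\partial_xp=g+K/[4(1-x^2)]$ and $\partial_xg=p/[2(1-x^2)]$. The function $q=(p-1)/g$ therefore obeys
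\beq
\frac{dq}{dx}=1+\frac{q^2}{4(x^2-1)}\,,\qquad q(1)=0\,.
\eeq
Its slope is at least one for $x>1$ and at most one for $0\le x<1$. On both sides $q\ge x-1$, and so
\beq
H=1-p^2+2bg\,(x-1)\le1-p^2+2b\,(p-1)\le(1-b)^2\,.
\eeq
This completes the proof of (\ref{bounds}).

The window can cover nearly the whole $\theta$ circle. Let $\beta\to1$. Positivity of $H$ requires $K-2\,\re\zeta<2|\beta-1||\zeta|$, which by strict convexity forces $\zeta\to0$. Then (\ref{loc}) gives
\beq
H=2\,\re[(\beta-1)\,g\zeta]-|g\zeta|^2\,(1+o(1))\,.
\eeq
Maximizing over $g\zeta$, which covers a neighborhood of zero, we find $\mu_c=|\beta-1|\,(1+o(1))$. In particular, at $b=1$,
\beq\label{small}
\theta_c\simeq2\mu=\frac{8\pi^2|m|}{M}\qquad(\mu\to0)\,.
\eeq
As $\mu$ grows from $0$ to $\mu_c(1,\pi)$, the critical angle increases continuously through every value between $0$ and $\pi$. At the upper end the monopole, dyon and Coulomb vacua coexist.

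\subsubsection{The Coulomb Vacuum and CP}

Both neutral fermions are massive in the Coulomb vacuum. The gaugino mass is proportional to $\bar m\tau'$, and $\tau'=-i/[2\pi(1-z^2)a'^2]$ never vanishes. The mass of the other fermion is proportional to $m\,\partial_zg$. By (\ref{id}) and strict convexity this vanishes only at $z=0$, which is not a stationary point of $v$ for $b>0$. By Sard's theorem applied to $\partial_zU$, the scalar mass matrix is non-degenerate for almost all $\beta$. The photon is then the only massless particle.

We now show that {\it every Coulomb ground state at $\theta=\pi$ lies on the imaginary axis}, and so preserves CP. After $z\to\bar z$ the function to be minimized is $U-2by$. A regular global minimum has $y>0$, and its energy does not exceed that of $z=1$. It therefore satisfies
\beq\label{stat}
\partial_xU=0\,,\qquad U-y\,\partial_yU\le0\,.
\eeq
Suppose that $x\ne0$. By symmetry we may take $x>0$. Write $\bar p=|p|e^{i\varphi}$ and $1-z^2=Se^{-i\chi}$ with $S>0$. Convexity and evenness give $0<\varphi<\pi/2$, and (R2) gives $\tan\varphi\ge y/x$. From (\ref{id}),
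\beq
\begin{aligned}
\partial_xK&=2|p|\cos\varphi\,, &\qquad \partial_xg&=\frac{|p|}{2S}\cos(\varphi+\chi)\,,\\
\partial_yK&=2|p|\sin\varphi\,, & \partial_yg&=-\frac{|p|}{2S}\sin(\varphi+\chi)\,.
\end{aligned}
\eeq
The first condition in (\ref{stat}) becomes $\mu^2/g^2=4S/T$, with $T=\cos(\varphi+\chi)/\cos\varphi$. Since $S\cos\chi=1-x^2+y^2$ and $S\sin\chi=2xy$,
\beq
0<T\le\cos\chi-\frac yx\sin\chi=\frac{1-|z|^2}{S}\,.
\eeq
Thus $|z|<1$. Because $S^2=(1-|z|^2)^2+4y^2$, we can put $2y=S\sin\omega$ and $1-|z|^2=S\cos\omega$, so that $T\le\cos\omega$. Eliminating $\mu^2$ and bounding $\sin\varphi$ and $\sin(\varphi+\chi)$ by one, we obtain
\beq\label{key}
T\,(U-y\,\partial_yU)\ge4Sg-2y|p|-T\,(2y|p|-K)\,.
\eeq

It remains to bound the last two terms. By (\ref{id}) and (\ref{num}), $|p|\le1+g/5$, so
\beq
2y|p|\le S\,(\sin\omega+g/5)\,.
\eeq
If $K\le0$, then $|p|\le1$, and $-K\le2(1-x)$ by (\ref{tan}). If $K>0$, then (\ref{yg}) gives $2y(|p|-1)=2ygK/(|p|+1)<K$. Since $1-x\le|1-z|\le S$, in both cases
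\beq
2y|p|-K\le2y+2(1-x)\le S\,(\sin\omega+2)\,.
\eeq
The right side of (\ref{key}), divided by $S$, is therefore at least
\beq
\frac{19}{5}\,g-(\sin\omega+2\cos\omega)-\sin\omega\cos\omega\;>\;\frac{57}{20}-\sqrt5-\frac12\;>\;0\,.
\eeq
This contradicts (\ref{stat}), so $x=0$.

In the original variable the vacuum lies on the negative imaginary axis. At large $|z|$, $-i\pi\tau$ equals $\ln8z$ plus a series in $z^{-2}$ with real coefficients. Hence $\re\tau=\frac12$ far out on this half-axis, and by analyticity on all of it. At $\theta=\pi$ the Coulomb vacuum therefore has
\beq
\theta_{eff}=\pi
\eeq
for all $\mu$ and $b$. By the Witten effect \cite{WE} the massive monopole and dyon then carry electric charges $\pm\frac12$.

\subsection{Phases of the $N=2$ Spurion Model}

The second model also deconfines. For
\beq\label{range2}
\frac{\sqrt5-1}{2}<\frac{\sqrt2\,|F_0|}{M}<1
\eeq
it confines in an interval around $\theta=0$ and is in a Coulomb phase in an interval around $\theta=\pi$.

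At $\theta=\pi$, (\ref{v2}) gives $v(\pm1)=0$ and $v(0)=(\mu^2-1)/\gamma<0$. The global minimum is regular, and by continuity it remains so for nearby $\theta$.

At $\theta=0$ we differentiate (\ref{area}) to get
\beq
2\,\re p=4xg-\frac1\pi\int d^2\xi\,\frac{\re\xi}{|\xi^2-1|\,|\xi-z|}\,.
\eeq
Pairing $\xi$ with $-\bar\xi$ shows that the integral is non-negative for $x\ge0$. Together with convexity this gives $0\le\re p\le2xg$ there. The upper bound implies
\beq
v(-\bar z)-v(z)=2\mu^2\,(2x-\re p/g)\ge0\,,
\eeq
so we may again restrict to $x\ge0$. The lower bound implies that (\ref{v2}) is at least as large as (\ref{v}) with $b=\mu^2$, with equality at $z=1$. The range (\ref{range2}) has $\mu>|1-\mu^2|$, so by (\ref{bounds}) $z=1$ is the unique global minimum.

Finally, $g\,[v(z)-v(1)]$ is jointly continuous in $z\ne-1$ and $\theta$, and equals $2\mu^2$ at $z=1$, $\theta=0$. It tends to $+\infty$ at $z=-1$ and at infinity, uniformly for small $\theta$. It therefore stays positive near $\theta=0$, and confinement persists.

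\subsection{Other Gauge Groups}

Now consider the $N=1$ spurion model for a simple group $G$ of rank $r$ and dual Coxeter number $h$. Given any $0<\theta_*<\pi$ and any small $\eta>0$, the soft terms can be chosen so that the ground state confines for $|\theta|<\theta_*-\eta$ and has $r$ massless photons for $\theta_*+\eta<|\theta|\le\pi$. The Coulomb vacuum will lie at exponentially large field, as in Witten's inverted hierarchy \cite{Inv}.

In place of exact periods we use two standard physical inputs. The first is semiclassical decoupling at large field. The second is that the theory with only the mass $m$ has exactly $h$ vacua, in each of which $r$ mutually local monopoles condense \cite{DS}.

Set $|\Lambda|=1$ and rotate $f_m$ to be positive. Write $a_\alpha=\alpha\cdot a$ for each positive root. With suitable normalizations of $K$, $\Lambda$ and the quadratic Casimir $w$, the one-loop expressions are
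\beq
w=\sum_\alpha a_\alpha^2\,,\quad K=2\sum_\alpha|a_\alpha|^2\big(\ln|a_\alpha|^2-2\big)\,,\quad K_{i\bar j}=2\sum_\alpha\alpha_i\alpha_j\ln|a_\alpha|^2\,.
\eeq
The potential is
\beq
v=K+\mu^2\|\partial w\|^2-2b\,\re w\,,
\eeq
where the norm is taken with the inverse K\"ahler metric, $\mu\propto|m|/M$ and $b\propto f_m/M^2$. The confining vacua have $w=w_Ge^{i(\theta+2\pi k)/h}$ with $w_G>0$, which fixes our origin of $\theta$. They have $K=0$, because all $r$ dual periods vanish there.

Define
\beq
n=\sum_\alpha|a_\alpha|^2\,,\qquad s=-\sum_\alpha\frac{|a_\alpha|^2}{n}\ln\frac{|a_\alpha|^2}{n}\,,\qquad\ell=\ln n-s\,.
\eeq
The function $s$ is continuous and depends only on the direction of $a$. Let $s_G$ be its maximum over real directions. This maximum is never attained on a wall $a_\alpha=0$. Indeed, under $a\to a+t\alpha$ the roots that vanished add a positive multiple of $t^2\ln(1/t^2)$ to $s$, while the others add $O(t^2)$ by Weyl symmetry.

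We take $\mu$ large, after $\epsilon\to0$, and choose
\beq\label{tune}
b=2\mu-2+\delta\,,\qquad\delta=2\mu\,w_G\,e^{-\mu-s_G}\cos(\theta_*/h)\,.
\eeq

In any fixed bounded part of the moduli space $v=\mu^2\|\partial w\|^2+O(\mu)$, so the minimum there lies close to one of the $h$ confining vacua. At a small distance $d$ from such a vacuum the dual couplings run logarithmically, and $\|\partial w\|^2$ is at least of order $1/\ln(1/d)$. Meanwhile $K$ and $w$ change by only $O(d)$. The minimum is therefore the confining vacuum itself, with
\beq\label{Econf}
v_{conf}=-2b\,w_G\cos(\theta/h)\,,\qquad|\theta|\le\pi\,.
\eeq

At large $n$ we apply the Cauchy--Schwarz inequality with the vector $X=\bar a^i\partial/\partial a^i$. At one loop $Xw=2n$ and $\|X\|^2=2n\ell$, so $\|\partial w\|^2\ge2n/\ell$. Since $K=2n(\ell-2)$,
\beq\label{low}
v\ge2n\left[\frac{(\ell-\mu)^2}{\ell}-\delta\right]+2b\,(n-\re w)\,.
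\eeq
Equality holds along a real direction that maximizes $s$. There $\partial s=0$, which says that $K_{i\bar j}a^j$ is proportional to $\partial_iw$.

Non-perturbative effects change this estimate by $O(\mu^2n^{-c})$ for some $c>0$, even near the walls. Instantons of the fully broken group correct $K$ and $w$ by $O(n^{1-h})$. A simple subgroup left unbroken at the scale $\sqrt n$ has dual Coxeter number less than $h$. By one-loop matching its strong scale $\Lambda'$ is bounded by a negative power of $n$, and its corrections to $K$ and $w$ are $O(|\Lambda'|^2)$ up to logarithms. If this sector is strongly coupled, we set its $a_\alpha$ to zero in the one-loop formulas and let $X$ act with its moduli held fixed in units of $\Lambda'$. Differentiation along $X$ does not enhance any of these terms, since they depend on the remaining $a_\alpha$ through powers and $|X\ln a_\alpha|=1$.

For $n$ above a fixed large value and $\ell\le\mu/2$, the right side of (\ref{low}) is at least of order $\mu^2n/\ell$ and exceeds the error. For $\ell>\mu/2$ the error is exponentially small in $\mu$. Negative energy then requires $\ell=\mu+o(1)$ and $\re w/n=1-o(1)$. The second condition makes the direction of $a$ real in the limit, so $s\le s_G+o(1)$. Since $n=e^{\ell+s}$, the lowest energy at large field is
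\beq\label{Ecoul}
v_{Coul}=-2\delta\,e^{\mu+s_G}\,(1+o(1))=-2b\,w_G\cos(\theta_*/h)\,(1+o(1))\,,
\eeq
uniformly in $\theta$. It is attained only close to directions that maximize $s$. These lie away from all walls, so the unbroken group is $U(1)^r$. Comparing (\ref{Econf}) with (\ref{Ecoul}) gives the statement made above.

\section{Conclusions}

We have shown that the $\theta$ angle alone can destroy confinement at zero temperature in an asymptotically free gauge theory. In the $N=1$ spurion model, the line of transitions at $\theta=\pi$ found in \cite{EHS,Kon} ends at a triple point, $\mu=\mu_c(b,\pi)$. Below that point it splits into two first-order deconfinement lines. All fields are in the adjoint representation, so the center symmetry is exact and the anomaly of \cite{GKKS} applies. Above the triple point the anomaly is matched by broken CP, and below it by a massless photon with $\theta_{eff}=\pi$.

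According to (\ref{small}), confinement can be lost at an arbitrarily small angle. The Seiberg--Witten model, which was offered as a counterexample to Schierholz's proposal \cite{Kon}, thus comes close to that behavior for other values of its soft terms. The critical angle is nevertheless strictly positive throughout regime II.

Some questions remain. We have not excluded further transitions between different Coulomb vacua inside the window. For the $N=2$ spurion and for general $G$ we have shown that deconfinement occurs but have not found the full phase boundary. For general $G$ the derivation is semiclassical and uses the tuning (\ref{tune}). Finally, pure Yang--Mills theory is reached only for soft masses much larger than $\Lambda$, where our expansion fails. Since small soft terms can produce either broken CP or a photon at $\theta=\pi$, extrapolating from one particular choice of them cannot settle which occurs in that limit.

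\end{document}
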